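\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title{Exponential Riesz Bases on\\Unions of Polytopes}
\author{Claude}
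\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take finitely many polytopes in $\R^d$, of arbitrary positive dimensions, and put on each the Lebesgue measure of its own dimension. Assume that no line is parallel to all of them. We prove that the sum of these measures has a Riesz basis of exponentials if and only if it has a Fourier frame, and that this happens exactly when none of the polytopes is parallel to one of higher dimension. The shapes of the polytopes play no role. Thus a triangle, which has no exponential Riesz basis, acquires one when a transversal segment is added to it. The theorem also covers the boundary of every polytope, convex or not, and the additive measure of any two polytopes. This answers questions of Lai, Liu and Prince and of Kolountzakis and Lai. When the polytopes do have common directions, we find an obstruction which shows that our assumption cannot be dropped.
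\end{abstract}

\section{Introduction}

Let $\mu$ be a finite measure on $\R^d$, and write $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$. The measure is called \textit{spectral}, \textit{Riesz-spectral} or \textit{frame-spectral} if some system $E(\Lambda)=\{e_\lambda\}_{\lambda\in\Lambda}$ is, respectively, an orthogonal basis, a Riesz basis or a frame for $L^2(\mu)$. Orthogonal bases, the subject of Fuglede's conjecture \cite{Fug}, are very rigid. Frames are plentiful, since one may oversample. Riesz bases allow no oversampling and satisfy no identity, and their existence is hard to decide.

For Lebesgue measure on a set, the answer depends on the shape of the set. Riesz bases exist for finite unions of intervals \cite{KN} and for centrally symmetric convex polytopes with centrally symmetric faces \cite{DL}. Kozma, Nitzan and Olevskii \cite{KNO} found the first set without one. Recently Wan \cite{Wan} and Ortega-Cerd\`a \cite{OC} showed that balls and triangles have none. Chen and Zheng \cite{CZ} went on to prove that a Riesz-spectral convex body is a centrally symmetric polytope with centrally symmetric facets.

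Less is known for measures carried by several affine subspaces. Lev \cite{Lev} constructed frames for \textit{additive measures} $\mu\times\delta_0+\delta_0\times\nu$, and Iosevich, Lai, Liu and Wyman \cite{ILLW} did so for finite unions of flat pieces, none parallel to a piece of higher dimension. Lai, Liu and Prince \cite{LLP} began the study of Riesz bases in this setting. They obtained one when $\mu=\nu$ is a compactly supported Riesz-spectral measure on $\R\setminus\{0\}$. They asked what happens for two crossing segments, for the boundary of a triangle or a square (their Questions 2 and 4), and for the surface of a polytope. Lai and Sheynis \cite{LS} excluded a natural family of candidates for the boundary of the square, and the question for polygons was raised again in \cite[Question 3]{KL}.

In this paper we solve the problem for all unions of polytopes that have no common direction.

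\begin{definition}
A \textit{polyhedral measure} is a finite sum $\mu=\sum_i\mathcal H^{k_i}|_{P_i}$, where $P_i\subset\R^d$ is a convex polytope of dimension $k_i\ge1$ and $\mathcal H^{k}$ is Hausdorff measure. The \textit{direction space} of $P_i$ is the linear span of $P_i-P_i$. We list the distinct direction spaces as $V_1,\dots,V_m$, and put $V_0=V_1\cap\dots\cap V_m$.
\end{definition}

The polytopes may cross, overlap or be parallel, and non-convex polytopes are included by subdivision.

\begin{theorem}\label{th_main}
Let $\mu$ be a polyhedral measure with $V_0=\{0\}$. The following are equivalent.
\begin{enumerate}
\item $\mu$ is Riesz-spectral.
\item $\mu$ is frame-spectral.
\item None of the spaces $V_1,\dots,V_m$ is contained in another.
\end{enumerate}
\end{theorem}

The implication $3\Rightarrow2$ is in \cite[Theorem 4.1]{ILLW}, and $2\Rightarrow3$ is elementary. The substance of the theorem is $3\Rightarrow1$. In contrast with the case of a single polytope, it asks nothing of the shapes, and the pieces need not match one another in any way.

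\begin{corollary}\label{cor}
Each of the following measures has an exponential Riesz basis.
\begin{enumerate}
\item The additive measure $\mu\times\delta_0+\delta_0\times\nu$, where $\mu$ and $\nu$ are Lebesgue measures on any two polytopes with non-empty interior in $\R^k$ and $\R^l$.
\item The surface measure of any $d$-dimensional polytope in $\R^d$, $d\ge2$, convex or not.
\item The measure $\mathcal H^k$ on the $k$-skeleton of any convex $d$-dimensional polytope, $1\le k<d$.
\item Arc length on any finite union of segments that are not all parallel.
\end{enumerate}
\end{corollary}

In each case $V_0=\{0\}$ and condition 3 holds. Parts 2 and 4 answer the questions quoted above. In part 1 neither component needs to be Riesz-spectral: both may be triangles.

Some assumption on $V_0$ is needed, as a single triangle shows. Our second theorem says that the obstruction persists along common directions. Let $X_j$ be the union of the polytopes with direction space $V_j$. A unit vector $n\in V_j$ is an \textit{outer normal} of $\mu$ if, near some point $x_0$, the set $X_j$ coincides with $\{x\in x_0+V_j:n\cdot(x-x_0)\le0\}$. We write $\pi_j$ for the orthogonal projection onto $V_j$.

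\begin{theorem}\label{th_normals}
Let $\mu$ be a Riesz-spectral polyhedral measure. For every outer normal $n$ with $\pi_0n\ne0$, there is an outer normal $n'$ such that $\pi_0n'$ is a negative multiple of $\pi_0n$.
\end{theorem}

For one convex polytope this is due to Wan \cite[Theorem 1.1(ii)]{Wan}. As a new example, the product of a triangle with the boundary of a square is a union of four prisms in $\R^4$ which has a frame but no Riesz basis. So in Theorem \ref{th_main} it would not be enough to assume $m\ge2$.

We describe the proof of Theorem \ref{th_main}. First we construct a Riesz basis for the direct sum of $L^2(\mu)$ and an auxiliary sequence space. Each basis vector has at most two terms, and each term is an exponential restricted to one $X_j$ or a vector supported at one auxiliary index. Next we show that a ball of frequencies can be cleared from this basis, with controlled loss, to make room for prescribed vectors. This lets us place the auxiliary space inside $L^2(\mu)$. Finally, a frequency can be moved along $V_j^\perp$ without changing its projection to $V_j$, and these moves generate $\R^d$ when $V_0=\{0\}$. We use chains of such moves to express every basis vector by true exponentials. The idea of repeating a frequency many times on one piece, while scattering it on the others, comes from \cite{Lev,ILLW}. The operator-theoretic devices that we borrow are credited where they are used.

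Section 2 fixes notation and proves $2\Rightarrow3$. Section 3 solves a relaxed problem in which sparse linear constraints are allowed. Section 4 builds the auxiliary basis and proves the exchange lemma. Theorems \ref{th_main} and \ref{th_normals} are proved in Sections 5 and 6, and Section 7 lists what remains open.

\section{Preliminaries and definitions}

We write $e(t)=e^{2\pi it}$ and $\T=\R/\Z$. The \textit{synthesis operator} of a family $(b_c)$ is $x\mapsto\sum x_cb_c$, and the $b_c$ are its \textit{columns}. The family is a Bessel family, a frame or a Riesz basis according as this operator on $\ell^2$ is bounded, bounded and onto, or bounded and invertible.

These properties survive multiplication of the measure by a density that is bounded above and below. We may therefore assume that $X_j$ carries Hausdorff measure of dimension $\dim V_j$. These measures are mutually singular, so
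\[
H:=L^2(\mu)=H_1\oplus\dots\oplus H_m,\qquad H_j=L^2(X_j).
\]
The \textit{components} of $e_\lambda$ in this decomposition are denoted by $e^j_\lambda$. The set $X_j$ lies in finitely many \textit{planes} $o+V_j$, where $o$ runs over a set $O_j\subset V_j^\perp$, and it has positive measure in each. On each plane, $e^j_\lambda$ is a unimodular multiple of $e_{\pi_j\lambda}$. We will often use the standard fact that $(e_{\lambda_n})$ is a Bessel family on bounded subsets of these planes if each unit ball contains boundedly many of the points $\pi_j\lambda_n$, counted with multiplicity.

Conversely, suppose that $E(\Lambda)$ is a Bessel family in $H$. Testing it on $e_p$, $p\in V_j$, restricted to one plane of $X_j$, we get
\begin{equation}\label{count}
\sup_{p\in V_j}\#\{\lambda\in\Lambda:|\pi_j\lambda-p|\le1\}<\infty .
\end{equation}

\begin{proof}[Proof of $2\Rightarrow3$ in Theorem \ref{th_main}]
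Suppose that $E(\Lambda)$ is a frame and $V_i\subsetneq V_j$. Let $f\ne0$ be smooth and compactly supported in the relative interior of $X_j$. For $w\in V_j\cap V_i^\perp$,
\[
|\ang{e_wf,e_\lambda}|\le C(1+|\pi_j\lambda-w|)^{-d}\le C(1+|\pi_i\lambda|)^{-d}.
\]
The right side is square summable by \eqref{count}. By dominated convergence, $\sum_\lambda|\ang{e_wf,e_\lambda}|^2\to0$ as $w\to\infty$. This contradicts the lower frame bound.
\end{proof}

Since $1\Rightarrow2$ is trivial, it remains to prove $3\Rightarrow1$. Until the end of Section 5 we assume condition 3 and $V_0=\{0\}$. In particular $m\ge2$.

Let $\bar o_j$ be the mean of the points of $O_j$. If the affine spaces $\bar o_j+V_j$ have a common point, we translate $\mu$ so that this point is the origin. Then all $\bar o_j$ vanish.

\begin{lemma}\label{closing}
The range of the map $(w_1,\dots,w_m)\mapsto(\sum w_j,\sum w_j\cdot\bar o_j)$, defined on $\prod V_j^\perp$, contains $\R^d\times\{0\}$.
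\end{lemma}

\begin{proof}
If $(x,t)$ is orthogonal to the range, then $x+t\bar o_j\in V_j$ for all $j$. If $t\ne0$, then $-x/t$ is a common point as above, so all $\bar o_j$ vanish. In either case $x\in V_0=\{0\}$.
\end{proof}

Choose a cube $Q_j\subset V_j$ centred at $0$ such that $X_j$ lies in the relative interior of the symmetric set
\[
Y_j=(O_j\cup-O_j)+Q_j .
\]
Since distinct characters are linearly independent, we can choose vectors $\omega_l\in V_j^\perp$ for which the matrix $(e(\omega_l\cdot o))$, $o\in O_j\cup-O_j$, is square and invertible. Let $A_j$ be the set of all $n+\omega_l$ with $n$ in the lattice dual to $Q_j$. Then $\{e_a\}_{a\in A_j}$ is a Riesz basis for $L^2(Y_j)$. Its dual vectors $e_a^*$ are, on each cube, bounded constant multiples of $e_{\pi_ja}$.

\section{Bases with sparse constraints}

\begin{definition}
A matrix is \textit{sparse} if its entries are \emph{real} and bounded, and the number of non-zero entries in each row and each column is bounded.
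\end{definition}

The frame $\{e^j_a\}_{a\in A_j}$ of $H_j$ is redundant. We show that sparse equations can remove exactly this redundancy.

\begin{proposition}\label{sparse}
For each $j$ there are countable sets $I\supset A_j$ and $J$, and a sparse matrix $W$, such that
\[
x\mapsto\Bigl(\sum_{a\in A_j}x_ae_a^j,\ Wx\Bigr)
\]
is an isomorphism from $\ell^2(I)$ onto $H_j\oplus\ell^2(J)$.
\end{proposition}

In this section we drop the index $j$ and put $k=\dim V$. Every Hilbert space comes with a distinguished orthonormal basis, and $\ell^2$ stands for any such space. On a torus we take the real trigonometric basis, and we regard each cube of $Y$ as a torus. We write $\cH^\infty=\cH\oplus\cH\oplus\cdots$ and $B^\infty=B\oplus B\oplus\cdots$.

Let $\cS$ be the class of norm limits of sparse matrices. (Its complex version is studied in \cite{Man}.) It is closed under sums, products, adjoints and $B\mapsto B^\infty$. It contains the translations of a torus, the reflection $f\mapsto f^-$, where $f^-(x)=f(-x)$, and multiplication by a real smooth periodic function.

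\begin{lemma}\label{affine}
Let $\psi$ be real, smooth and compactly supported inside $Q$, and let $\Phi:\R^k\to\R^l$ be affine and onto. Then the operator $f\mapsto\psi\cdot(f\circ\Phi)$ from $L^2(\T^l)$ to $L^2(Q)$ belongs to $\cS$.
\end{lemma}

\begin{proof}
In the exponential bases the entries have modulus $C|\widehat\psi(n-L^tn')|$, where $L$ is the linear part of $\Phi$. Since $L^t$ is injective, Schur's test shows that the truncations to $|n-L^tn'|\le N$ converge in norm. Each truncation preserves real-valued functions and has boundedly many entries in each row and column.
\end{proof}

\begin{definition}
Let $q$ be an orthogonal projection on $\cH$. An operator $B:\ell^2\to\cH\oplus\ell^2$ \textit{resolves} $q$ if $(q\oplus I)B$ is an isomorphism onto $q\cH\oplus\ell^2$.
\end{definition}

This property is stable under small perturbations of $B$ in norm. It is also stable under small perturbations of $q$, since a nearby projection maps $q\cH$ isomorphically onto its own range.

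On $\cH=L^2(Y)$ define the unitary operator $\Theta f=\frac{1-i}2f+\frac{1+i}2f^-$, and put $q=\Theta\one_X\Theta^{-1}$. The functions $\Theta e_a=\cos2\pi a\cdot x+\sin2\pi a\cdot x$ are real. Their synthesis operator $\Sigma:\ell^2(A)\to\cH$ is invertible and splits into blocks of bounded size, one for each pair of frequencies $\pm n$. So $\Sigma$ and $\Sigma^{-1}$ are sparse.

\begin{proof}[Proof of Proposition \ref{sparse}]
It suffices to resolve $q$ by an operator in $\cS$. Indeed, $q$ is then resolved by a sparse operator $(B',B'')$. Since $\sum x_ae_a|_X=\Theta^{-1}q\Sigma x$, we may take $W(x,y)=(x-\Sigma^{-1}B'y,\,B''y)$. We proceed in four steps.

\textbf{Step 1}: \textit{A one-dimensional model inside $q$.}

The projection $q$ acts on the pair $(f(x),f(-x))$ by a $2\times2$ orthogonal projection $P(x)$, which determines and is determined by $(\one_X(x),\one_X(-x))$. Finitely many hyperplanes cut $Y$ into cells on which $P$ is constant. Choose a point $x_0\ne0$ that lies on just one of these hyperplanes, between a cell inside $X$ and a cell outside $X$. In a small neighbourhood $U$ of $x_0$, disjoint from $-U$, the matrix $P$ takes two values $P_1\ne P_2$ on the two sides of a wall.

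On $\cG=L^2(\T;\C^4)$, let $r$ be multiplication by $P_1\oplus P_2$ on $(0,\frac12)$ and by $P_2\oplus P_1$ on $(\frac12,1)$. We claim that there is an isometry $\iota:\cG\to\cH^\infty$ in $\cS$ with $\iota r=q^\infty\iota$.

Take finitely many real smooth $\psi_l$ on $\T$, supported on short arcs, with $\sum\psi_l^2=1$. Use orthogonal coordinates $(t,x')$ in $U$, with $t$ normal to the wall. For each $l$, choose the origin and the sign of $t$ so that the arc of $\psi_l$ is placed inside $U$ and $P(t,x')$ agrees on it with the first block of $r(t)$. Fix a real smooth $\chi(x')$ of norm one and small support ($\chi=1$ if $k=1$). To $f=(f_1,\dots,f_4)$ associate the function $g_l\in\cH$, supported in $U\cup-U$, with
\[
(g_l(x),g_l(-x))=\psi_l(t)\chi(x')\,(f_1(t),f_2(t)),\qquad x=(t,x')\in U.
\]
Treat $(f_3,f_4)$ and the second block in the same way. The list of all these functions is $\iota f$, and $\iota\in\cS$ by Lemma \ref{affine}.

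\textbf{Step 2}: \textit{It is enough to resolve $q\oplus r^\infty$ by an operator in $\cS$.}

This is a sparse form of Voiculescu's absorption argument \cite{Voi}, as presented by Arveson \cite{Arv}. Arveson's theorem on quasicentral approximate units says that convex combinations of the projections onto the first $N$ basis vectors, with all $N$ as large as we wish, can have arbitrarily small commutator with $q$. Choose such combinations $u_1,u_2,\dots$, increasing to $I$, with $u_{n+1}=1$ on the support of $u_n$. Put $d_n=(u_n-u_{n-1})^{1/2}$, where $u_0=0$. These are finitely supported diagonal matrices with $\sum d_n^2=I$, and each basis vector lies in at most two supports. Approximating the square root by polynomials, we see that $\sum\|d_nq-qd_n\|$ can be made arbitrarily small.

Given $\delta>0$, take such sequences $(d_{l,n})_n$ for $l=1,2,\dots$ with $\sum_{l,n}\|d_{l,n}q-qd_{l,n}\|<\delta$. For $w$ in the lattice dual to $Q$, the unitary operator $m_w=\Theta e_w\Theta^{-1}$ commutes with $q$. It is sparse, uniformly in $w$, since $\Sigma^{-1}m_w\Sigma$ is a permutation. Choose $w_{l,n}$ so that the ranges of the operators $m_{w_{l,n}}d_{l,n}$ involve disjoint sets of basis vectors. Then
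\[
(f_l)\mapsto\sum_{l,n}m_{w_{l,n}}d_{l,n}f_l
\]
is a sparse isometry $\cH^\infty\to\cH$ that intertwines $q^\infty$ and $q$ up to $\delta$.

Composing with $\iota^\infty$ and relabelling the copies of $\cH$, we get an isometry $S:\cG^\infty\to\cH$ in $\cS$ with $\|Sr^\infty-qS\|<\delta$. Let $\vartheta:\cG^\infty\oplus\cG^\infty\to\cG^\infty$ interleave the copies of $\cG$. The operator
\[
(f,g)\mapsto(I-SS^*)f+S\vartheta(S^*f,g)
\]
is a unitary in $\cS$ from $\cH\oplus\cG^\infty$ onto $\cH$. It carries $q\oplus r^\infty$ to a projection within $O(\delta)$ of $q$. Given a resolution of $q\oplus r^\infty$, we therefore obtain one of $q$ by taking $\delta$ small.

\textbf{Step 3}: \textit{Sharp cutoffs.}

The kernels of $P_1\oplus P_2$ and $P_2\oplus P_1$ are distinct and have the same dimension. They have a common complement $D\subset\C^4$ spanned by real vectors, because a non-zero polynomial cannot vanish at all real points. Put $\cG_0=L^2(\T;D)$, and let $Z$ be the projection of $\cG$ onto $\cG_0$ along $\ker r$. Then $rZ=r$, and $r:\cG_0\to r\cG$ is an isomorphism. Let $\cA$ be the class of norm limits of finite sums of products of $Z^\infty$ and operators in $\cS$. It is also closed under $B\mapsto B^\infty$. We show that an operator in $\cA$ resolves $q$.

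The operator $Z$ is multiplication by two different matrices on the two halves of $\T$. Take an entry in which they differ and subtract its translate by $\frac12$. This shows that $\zeta h\in\cA$ for some $\zeta\in\C\setminus\{0\}$, where $h(t)=\operatorname{sgn}\sin2\pi t$. So $\cA$ contains the scalar $\zeta^2$ and the multiplier
\[
\zeta^2h(t)h(t+\tfrac14)=\zeta^2h(2t).
\]
As $\zeta^{-2}$ is a real polynomial in $\zeta^2$, it contains $h(2t)$. It also contains the multiplier $h(2x_1)$ on $\T^k$, which is a direct sum of copies of $h(2t)$ after a sparse change of basis.

Let $B$ be the operator of Lemma \ref{affine}, with $\Phi$ an isometry and $\psi$ of small support. Then $Bh(2x_1)B^*$ is multiplication by $\psi^2h(2\Phi_1)$. Hence $\cA$ contains the product of $\psi^2$ with the indicator of any half-space. By partitions of unity, products and sums, it contains the indicators of $X$, $-X$ and their Boolean combinations. In particular it contains the orthogonal projection
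\[
\Pi f=\one_{X\cap-X}\,f+\tfrac12\one_{X\triangle-X}\,(f+f^-).
\]
Multiplication by $\one_X$ maps $\Pi\cH$ isomorphically onto $L^2(X)$, and $\Pi$ commutes with $\Theta$. So $q$ maps $\Pi\cH$ isomorphically onto $q\cH$. We now use the Eilenberg swindle. The operator
\[
(f_0,f_1,\dots)\mapsto\bigl(\Pi f_0;\ (I-\Pi)f_0+\Pi f_1,\ (I-\Pi)f_1+\Pi f_2,\dots\bigr)
\]
lies in $\cA$ and is unitary onto $\Pi\cH\oplus\cH^\infty$. It therefore resolves $q$.

\textbf{Step 4}: \textit{Removing $Z$.}

We use the standard linearization trick. By approximation, $q$ is resolved by a finite sum $B$ of products as above. We can compute $Bx$ by a finite scheme
\[
y_l=Z^\infty L_l(x,y_1,\dots,y_{l-1})\quad(1\le l\le n),\qquad Bx=L(x,y_1,\dots,y_n),
\]
with $L_l,L\in\cS$. Now regard the $y_l\in\cG_0^\infty$ as free variables, and put
\[
\widetilde B(x,y)=\Bigl(L(x,y),\ \bigl(y_l-L_l(x,y_1,\dots,y_{l-1})\bigr)_{l\le n}\Bigr).
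\]
This operator is in $\cS$, because $D$ has a real basis. The substitution $y_l'=y_l-Z^\infty L_l(x,y_1,\dots,y_{l-1})$ is an automorphism of its domain. If we apply $q\oplus I$ to the first entry of $\widetilde B$ and $r^\infty$ to the others, we obtain
\[
(x,y')\mapsto\bigl((q\oplus I)Bx+Cy',\ (r^\infty y_l')_{l\le n}\bigr)
\]
for some bounded $C$. This map is triangular, with isomorphisms on the diagonal. So $\widetilde B$ resolves $q\oplus r^\infty$, and Step 2 completes the proof.
\end{proof}

\section{Networks and the exchange lemma}

\subsection{Networks}

Given a countable set $\mathcal N$ of \textit{nodes}, let $\kk(\nu,\theta)\in\ell^2(\mathcal N;\C^2)$ be the vector equal to $(1,\theta)$ at $\nu$ and to zero elsewhere.

\begin{definition}
Let $\sigma,\sigma'\in\{\pm1\}$. A \textit{network on $X_j$ with signs $\sigma,\sigma'$} is a Riesz basis $(b_c)_{c\in\cC_j}$ of $H_j\oplus\cK_j$, where $\cK_j=\ell^2(\mathcal N_j;\C^2)$, all of whose vectors have one of the forms
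\[
\kk(\nu,\theta),\qquad\kk(\nu,\theta)+\sigma\kk(\nu',\theta'),\qquad\kk(\nu,\theta)+\sigma'e_a^j\quad(a\in A_j).
\]
We require that the numbers $\theta,\theta'$ are real and bounded, and that each node and each $a$ occurs a bounded number of times. The indices $c$ are called \textit{edges}. For an edge of the third form, we call $a$ its \textit{head} and write $\kk_c=\kk(\nu,\theta)$.
\end{definition}

\begin{proposition}\label{network}
For any signs and any $\varepsilon>0$, there is a network on $X_j$ whose synthesis operator $M$ satisfies $\|M^{-1}|_{H_j}\|\le\varepsilon$.
\end{proposition}

\begin{proof}
Take $W$ from Proposition \ref{sparse}, and let $N$ exceed the number of non-zero entries in any column. For each $i\in I$ take a chain of nodes $\nu_1,\dots,\nu_{4N}$, with the vectors
\[
\kk(\nu_1,0),\qquad\kk(\nu_l,2)+\sigma\kk(\nu_{l+1},0)\quad(l<4N),\qquad\kk(\nu_{4N},2),
\]
and with a \textit{leaf} $\kk(\nu_l,1)$ at each node. These vectors span the coordinates of the chain, and up to a scalar they satisfy exactly one linear relation. At each node its three coefficients are proportional to $(1,-2,1)$, and the factor is multiplied by $\sigma$ from one node to the next. So the $2N$ leaves with even $l$ have a common coefficient, which we call $x_i$.

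For each $s\in J$ add a node $\omega_s$ and the vector $\kk(\omega_s,0)$. For each non-zero entry $W_{si}$, add $\sigma\kk(\omega_s,W_{si})$ to one even leaf of chain $i$. If $i=a\in A_j$, add $\sigma'e_a^j$ to $N$ even leaves of that chain. No leaf is used twice.

We solve $M\xi=(f,y)$. The coordinates of $y$ on the chains determine the coefficients there, boundedly, up to adding the relations with parameters $x=(x_i)$. These relations contribute $\sigma'N\sum x_ae^j_a$ to $H_j$ and $\sigma(Wx)_s$ to the second coordinate at $\omega_s$. By Proposition \ref{sparse}, this determines $x$. The first coordinate at $\omega_s$ then determines the coefficient of $\kk(\omega_s,0)$. So $M$ is invertible.

If $y=0$, then $\|x\|\le C\|f\|/N$ and $\|\xi\|\le C\sqrt N\|x\|$, with $C$ independent of $N$. It remains to take $N$ large.
\end{proof}

\subsection{Exchanging a ball of frequencies}

Fix a network on $X_j$, with dual basis $(b_c^*)$. Let $F_j\subset H_j$ be the finite-dimensional space of functions that are affine on each plane. Given $c_0>0$, call $u_1,\dots,u_r\in F_j$ \textit{admissible} if $c_0|\alpha|\le\|\sum\alpha_lu_l\|\le|\alpha|/c_0$ for all $\alpha\in\C^r$.

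Put $\kappa=d^2+5d+2$. For a large parameter $\rho$, set
\[
\rho_1=\rho^{2d+5},\qquad\tau=\rho^{-6\kappa},\qquad\tau_1=\tau\rho^{-d-1}.
\]
For $p\in V_j$, let $R(p)$ be the set of edges with a head $a$ such that $|\pi_ja-p|\le\rho$. Here and in Section 5, the constants in $\lesssim$ may depend on the networks and on $c_0$, but not on $\rho$ or $p$. Thus $\#R(p)\lesssim\rho^d$.

\begin{lemma}[Exchange lemma]\label{exchange}
Let $\rho$ be sufficiently large. For every $p\in V_j$ and all admissible $u_1,\dots,u_r$, one can select a family $(y_c)_{c\in R(p)}$, without repetition, from the list
\begin{equation}\label{list}
\begin{gathered}
\tau e_pu_l\quad(l\le r),\qquad\kk_c\quad(c\in R(p)),\\
\tau_1e_a^j\quad(|\pi_ja-p|\le\rho),\qquad e_a^j\quad(\rho<|\pi_ja-p|\le\rho_1),
\end{gathered}
\end{equation}
where $a\in A_j$, with the following properties. All the vectors $\tau e_pu_l$ are selected, and every $z=(\varphi,\psi)$ in $E=\operatorname{span}\{b_c^*:c\in R(p)\}$ satisfies
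\begin{equation}\label{exch}
\tau\|\varphi\|+\|\psi\|\le\rho^\kappa\max_c|\ang{z,y_c}|.
\end{equation}
\end{lemma}

The point is that the loss $1/\tau$ does not affect the auxiliary part $\psi$.

\begin{proof}
Let $z=(\varphi,\psi)\in E$, and let $\beta$ be the maximum of $|\ang{z,y}|$ over the whole list \eqref{list}. Extend $\varphi$ by zero to $Y_j$. Split $\varphi=\sum_a\ang{\varphi,e_a}e_a^*$ as $\varphi_0+\varphi_1$, where $\varphi_0$ consists of the terms with $|\pi_ja-p|\le\rho$. Put
\[
g=\one_{Y_j\setminus X_j}\varphi_0=-\one_{Y_j\setminus X_j}\varphi_1 .
\]

\textbf{Step 1}: \textit{$g$ controls $\varphi_1$ and $\psi$.}

Pair the vector $(\varphi_1+g,\psi)\in H_j\oplus\cK_j$ with $b_c$, and recall that $\ang{z,b_c}=0$ for $c\notin R(p)$. If $c$ has no head, we get zero. If $c$ has head $a$, we get $\sigma'\ang{g,e_a}$, plus the term $\ang{\psi,\kk_c}$ when $c\in R(p)$. Since $(b_c)$ is a Riesz basis,
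\begin{equation}\label{step1}
\|\varphi_1\|+\|\psi\|\lesssim\|g\|+\rho^{d/2}\beta .
\end{equation}

\textbf{Step 2}: \textit{$g$ is concentrated in frequency.} We claim that
\begin{equation}\label{tail}
\Bigl(\sum_{|\pi_ja-p|>\rho_1}|\ang{g,e_a^*}|^2\Bigr)^{1/2}\lesssim\rho^{-1/2}\|g\|+e^{-\rho}\|\varphi\|.
\end{equation}
After modulation by a lattice point we may assume that $p$ is bounded. By Taylor's formula, on each cube $\varphi_0$ is uniformly within $e^{-\rho}\|\varphi\|$ of an algebraic polynomial $P$ of degree $O(\rho)$. Up to a null set, $Y_j\setminus X_j$ is a finite disjoint union of simplices $\Delta$. Markov's inequality \cite{Wil} states that $\|\nabla P\|_{L^\infty(\Delta)}\le C_\Delta(\deg P)^2\|P\|_{L^\infty(\Delta)}$. It follows that $|P|$ is at least half its maximum on a part of $\Delta$ of measure $\gtrsim\rho^{-2d}$. So $\|P\|_{L^\infty(\Delta)}\lesssim\rho^d\|P\|_{L^2(\Delta)}$, and for $|h|\le1$,
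\[
\|(\one_\Delta P)(\cdot+h)-\one_\Delta P\|^2\lesssim|h|\,\rho^{2d+4}\|P\|^2_{L^2(\Delta)} .
\]
Apply Parseval's identity and average over $|h|\le1/\rho_1$. The Fourier coefficients of $\one_\Delta P$ at frequencies larger than $\rho_1/2$ then have square sum $\lesssim\rho^{-1}\|P\|_{L^2(\Delta)}^2$. This gives \eqref{tail}.

\textbf{Step 3}: \textit{The whole list controls $z$.} We have
\[
\|g\|^2=-\ang{\varphi_1,g}=-\sum_{|\pi_ja-p|>\rho}\ang{\varphi,e_a}\ang{e_a^*,g}.
\]
Split the sum at $\rho_1$, and use \eqref{step1} and \eqref{tail}:
\[
\|g\|^2\lesssim\rho_1^{d/2}\beta\|g\|+\bigl(\|g\|+\rho^{d/2}\beta\bigr)\bigl(\rho^{-1/2}\|g\|+e^{-\rho}\|\varphi\|\bigr).
\]
For large $\rho$ it follows that $\|g\|$, and hence $\|\varphi_1\|+\|\psi\|$, is $\lesssim\rho_1^{d/2}\beta+e^{-\rho}\|\varphi\|$. Also $\|\varphi_0\|\lesssim\rho^{d/2}\beta/\tau_1$. Since $e^{-\rho}\le\tau_1$, we conclude that
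\begin{equation}\label{whole}
\tau_1\|\varphi\|+\|\psi\|\lesssim\rho_1^{d/2}\beta .
\end{equation}

\textbf{Step 4}: \textit{The selection.}

By \eqref{whole}, the list spans the space of linear functionals on $E$. As in Auerbach's lemma, select $\dim E$ members whose determinant has maximal modulus. By Cramer's rule, every member is, on $E$, a combination of the selected ones with coefficients of modulus at most one. Hence
\begin{equation}\label{cramer}
\beta\lesssim\rho^d\max_c|\ang{z,y_c}| .
\end{equation}
Together with \eqref{whole}, this proves \eqref{exch}.

Suppose that $\tau e_pu_l$ was not selected. Fix a smooth $\chi\ge0$, compactly supported in the relative interior of $X_j$ and not identically zero on any plane. Since $\ang{\chi u,u'}$ is an inner product on $F_j$, there is $f\in\chi F_j$ of bounded norm with $\ang{f,u_{l'}}=\delta_{ll'}$. Put
\[
z_0=(e_pf,0),\qquad z=\sum_{c\in R(p)}\ang{z_0,b_c}b_c^*\in E.
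\]
As $f$ is smooth, $\|z-z_0\|$ decays faster than any power of $\rho$, and so do the numbers $\ang{z_0,e_a^j}$ with $|\pi_ja-p|>\rho$. Thus $|\ang{z,\tau e_pu_l}|\ge\tau/2$, while $|\ang{z,y}|\lesssim\tau_1$ for every other member of the list. Now \eqref{cramer} gives $\tau\lesssim\rho^d\tau_1=\tau/\rho$, which is false for large $\rho$.
\end{proof}

We will use this lemma at infinitely many points, and so we need to measure how two points interact. Let $\mathcal V(p)$ be the finite family consisting of the vectors $e_pu$, for $u$ in a fixed orthonormal basis of $F_j$; the vectors $e_a^j$ with $|\pi_ja-p|\le\rho_1$; and, for $c\in R(p)$, the vectors $\kk_c$, $b_c^*$ and the $\cK_j$-part of $b_c^*$. Put
\[
\Gamma_j(p,p')=\one_{\{|p-p'|\le2\rho_1\}}+\sum_{y\in\mathcal V(p),\,y'\in\mathcal V(p')}|\ang{y,y'}|^2 .
\]
This function is symmetric. For fixed $\rho$ we have
\begin{equation}\label{gamma}
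\lim_{p'\to\infty}\Gamma_j(p,p')=0,\qquad\sup_{p,\,\ell}\int_\ell\Gamma_j(p,p')\,dp'<\infty,
\end{equation}
where $\ell$ runs over the lines in $V_j$. Indeed, the vectors indexed by $a$ or $c$ form Bessel families, and each of them belongs to $\mathcal V(p')$ only for $p'$ in a ball of radius at most $\rho_1$. For the vectors $e_{p'}u$, use the Riemann--Lebesgue lemma and the Bessel bound on progressions of step one in $\ell$.

\section{Proof of Theorem \ref{th_main}}

We call a constant \textit{geometric} if it depends only on $\mu$, and not on the networks or on $\rho$. A \textit{mark of class $h$} is a labelled point of $V_h$. Marks will record where unwanted components appear and where the exchange lemma is used.

\subsection{Joining two frequencies}

We first imitate a single component.

\begin{lemma}\label{single}
Given $j$, $\alpha\in\R^d$ and $\delta>0$, there are $\lambda\in\R^d$ and $|\omega|=1$ such that $\|\omega e_\lambda^j-e_\alpha^j\|<\delta$ and $|\pi_h\lambda|>1/\delta$ for all $h\ne j$.
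\end{lemma}

\begin{proof}
By condition 3, there is $w\in V_j^\perp$ with $\pi_hw\ne0$ for all $h\ne j$. Take $\lambda=\alpha+nw$, where $n$ is a large integer for which all $e(nw\cdot o)$, $o\in O_j$, are close to $1$. Then $\omega=1$ will do.
\end{proof}

In this situation we call the components $e_\lambda^h$, $h\ne j$, \textit{loose}. Every loose component $e^h_\lambda$, here and below, receives the mark $\pi_h\lambda$ of class $h$.

Next we imitate a sum of two components. For each $j$ fix a word $j_1\dots j_s$ in the letters $1,\dots,m$, with $j_1=j$, $j_s=1$ and adjacent letters distinct. We take it to consist of four consecutive blocks, each containing every letter. A \textit{step} $i\in\{1,\dots,s\}$ is \textit{outer} if it belongs to the first or last block, and \textit{inner} otherwise. Put $n_i=1$ for outer steps and $n_i=\#O_{j_i}$ for inner steps, and let $\sigma_j=(-1)^{\sum n_i}$.

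\begin{definition}
A \textit{wire} from $e_\alpha^j$ to $e_\beta^1$ is a sequence $w_i\in V_{j_i}^\perp$, $1\le i\le s$, with
\begin{equation}\label{wire}
\sum w_i=\beta-\alpha,\qquad\sum w_i\cdot\bar o_{j_i}=0 .
\end{equation}
Its \textit{times} are the numbers $t=i-1+l/n_i$, $0\le l\le n_i$, and we put
\[
\xi(t)=\alpha+w_1+\dots+w_{i-1}+\frac l{n_i}w_i .
\]
The \textit{frequencies} of the wire are the $\xi(t)$ with $0<t<s$. For such $t$, the component $e^h_{\xi(t)}$ is \textit{loose} unless $t\in[i-1,i]$ for a step $i$ with $j_i=h$. The \textit{marks} of the wire are those of its loose components, together with a mark $\pi_{j_i}\xi(i)$ of class $j_i$ for each step $1<i<s$. Marks of the latter kind are called \textit{joints}.
\end{definition}

By Lemma \ref{closing}, the steps of any one block can be adjusted to satisfy \eqref{wire}, whatever the other steps are. Define
\[
P_i(x)=1-e\bigl(w_i\cdot(x-\bar o_{j_i})\bigr)\ \text{ (outer)},\qquad
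P_i(x)=\prod_{o\in O_{j_i}}\Bigl(1-e\Bigl(\frac{w_i\cdot(x-o)}{n_i}\Bigr)\Bigr)\ \text{ (inner)}.
\]
For inner steps, $P_i$ vanishes on $X_{j_i}$.

\begin{lemma}\label{generic}
There is a geometric constant $c>0$ with the following property. For any networks, any $\rho$, and any $j,\alpha,\beta$ and $\delta>0$, there is a wire from $e_\alpha^j$ to $e_\beta^1$ such that:
\begin{enumerate}
\item[(a)] $|P_i|<\delta$ on $X_{j_i}$ for every outer step;
\item[(b)] for every inner step, the numbers $e(w_i\cdot o/n_i)$, $o\in O_{j_i}$, are $c$-separated;
\item[(c)] every mark has norm greater than $1/\delta$, and $\Gamma_h(p,p')<\delta$ for any two different marks of the same class $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The wires form an affine space. Choose affine coordinates on it that include the coordinates of the outer steps, and take a wire uniformly at random from the cube $[-L,L]^n$. Let $L\to\infty$.

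Condition (a) holds if finitely many linear forms in the outer steps are close to integers. By Weyl's equidistribution theorem, its probability stays bounded away from zero. For an inner step $i$ and $o\ne o'$ in $O_{j_i}$, the function $w_i\cdot(o-o')/n_i$ is not constant when the outer steps are fixed, because a change in $w_i$ can be compensated in the other inner block. So for a small geometric $c$ and large $L$, condition (b) has probability at least $\frac12$, whatever the outer steps are. It remains to show that the probability of (c) tends to one.

Fix a class $h$, and call a step $i$ \textit{active} if $j_i\ne h$. By condition 3, we can vary an active step by a vector $w$ with $\pi_hw\ne0$. Each mark of class $h$ has the form $\pi_h\xi(t)$, and both $(0,t)$ and $(t,s)$ meet the time interval of an active step. If $t$ is not past the start of the last block, vary an active step meeting $(0,t)$ and restore \eqref{wire} in the last block. Otherwise do the same with time reversed. In both cases the mark moves. So it has norm greater than $1/\delta$ with probability tending to one.

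Now take two different marks of class $h$, at times $t<t'$. Some active step $i$ meets $(t,t')$. We claim that there is a direction in the space of wires which fixes one mark and moves the other. Call $t$ \textit{early} if it is not past the end of the first block, and $t'$ \textit{late} if it is not before the start of the last block. Early and late times are integers.
\begin{itemize}
\item Suppose that $t'$ is not late, and vary step $i$. If $t$ is early, then $\xi(t)$ does not change. If not, adjust the first block so that $\xi(t)$ does not change. Restore \eqref{wire} in the last block. Then only the second mark has moved.
\item If $t$ is not early, argue in the same way with time reversed.
\item If $t$ is early and $t'$ is late, vary an active step before $t$ and restore \eqref{wire} in the second block. Then only the first mark has moved.
\end{itemize}
Integrating first in this direction and using \eqref{gamma}, we find that the expected value of $\Gamma_h$ at the two marks is $O(1/L)$. This completes the proof.
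\end{proof}

Write $P_i=\sum_{l=0}^{n_i}\gamma_{i,l}e_{lw_i/n_i}$. Then $\gamma_{i,0}=1$, $|\gamma_{i,l}|\le2^{n_i}$ and $\gamma_{i,n_i}=(-1)^{n_i}e(-w_i\cdot\bar o_{j_i})$. Define $g(0)=1$ and $g(i-1+l/n_i)=g(i-1)\gamma_{i,l}$. We have $|g(i)|=1$ for integers $i$, and $g(s)=\sigma_j$ by \eqref{wire}. For every step of a wire as in the lemma,
\begin{equation}\label{cancel}
\sum_{t\in[i-1,i]}g(t)e^{j_i}_{\xi(t)}=g(i-1)e^{j_i}_{\xi(i-1)}P_i=O(\delta).
\end{equation}
Every component that is not loose occurs in exactly one of these sums. Adding them, we obtain
\begin{equation}\label{F}
F:=-\sum_{0<t<s}g(t)e_{\xi(t)}=e_\alpha^j+\sigma_je_\beta^1+(\text{a combination of loose components})+O(\delta).
\end{equation}

At the joint $p=\pi_{j_i}\xi(i)$, write the components $e^{j_i}_{\xi(t)}$, $t\in(i-1,i]$, as $e_pu_1,\dots,e_pu_{n_i}$. The $u_l$ are constant on each plane. For an inner step their values form a Vandermonde matrix, up to unimodular factors on the rows. For an outer step there is just one unimodular function. By (b), they are admissible for a geometric $c_0$. Fix a unit vector $v\in V_1$, and decrease $c_0$ so that the functions $1$ and $2\pi i\,v\cdot x$ on $X_1$ are admissible as well.

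\subsection{The construction}

Let $\varepsilon>0$ be a small geometric constant, to be specified in Section 5.3. On each $X_j$ take a network with signs $\sigma_1,\sigma_j$ as in Proposition \ref{network}. Their union is a Riesz basis $(b_c)_{c\in\cC}$ of $H\oplus\cK$, where $\cK=\bigoplus\cK_j$. Its synthesis operator $M$ satisfies $\|M^{-1}|_H\|\le\varepsilon$. Now take $\rho$ large, and put $\eta=\tau^{2/3}$.

A \textit{site} will be a mark at which we apply Lemma \ref{exchange}. The vectors $\tau e_pu_l$ are the \textit{ports} of the site. We carry out the following countably many tasks, one at a time.

\begin{enumerate}
\item For each node $\nu$ of each network, choose a point $p_\nu\in V_1$. Make it a site of class $1$, with $u_1=1$ and $u_2=2\pi i\,v\cdot x$. From then on, associate the term $\kk(\nu,\theta)$ with the component $e^1_{p_\nu+\eta\theta v}$. A term $e^j_a$ is associated with itself.
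\item For each edge $c$, do nothing if $c\in R(p)$ for an existing site $p$. Otherwise \textit{realize} $b_c$, as follows. If $b_c$ has one term, apply Lemma \ref{single} to the associated component. If it has two, use Lemma \ref{generic} to join the component associated with the second term to the one associated with the first. Make each joint of this wire a site, with the functions $u_l$ described above.
\item For each site, realize by Lemma \ref{single} every selected vector $y_c$ that is not a port. Such a vector is a single term, possibly multiplied by $\tau_1$.
\end{enumerate}

Each task creates finitely many marks and finitely many new tasks. So we can order the tasks in such a way that all are performed, and nodes are placed before they are used. At each task we take $\delta$ small, or $p_\nu$ far away, in terms of the finitely many earlier choices. By \eqref{gamma} and Lemma \ref{generic}(c), we can ensure that
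\begin{equation}\label{total}
\sum_h\ \sum\Gamma_h(p,p')\le\tau^4,
\end{equation}
where the inner sum is over all pairs of different marks of class $h$. We also ensure that the sum of all the numbers $\delta$ is at most $\eta^2$, and that $R(p)$, for a new site $p$, contains no edge realized in the current or an earlier task.

By \eqref{total}, marks of the same class are more than $2\rho_1$ apart. So the sets $R(p)$ of the sites are disjoint. Let $R$ be their union. The realized edges are exactly those outside $R$. Let $M_1$ be the operator obtained from $M$ by replacing the column $b_c$ with $y_c$ for each $c\in R$. Then $\|M_1\|\lesssim1$, since no $e_a^j$ or $\kk_c$ is selected twice and the sites are separated.

Let $\cJ\subset H$ be the closed span of all loose components. A loose component with mark $p$ has the form $e_pu$ with $u\in F_h$ unimodular. By \eqref{total}, the loose components form a Riesz basis for $\cJ$ with geometric bounds, once $\rho$ is large.

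\begin{lemma}\label{inverse}
For large $\rho$, the operator $M_1$ is invertible, and
\[
\|M_1^{-1}\|\lesssim\rho^\kappa/\tau,\qquad\|M_1^{-1}|_\cK\|\lesssim\rho^\kappa,\qquad\|M_1^{-1}|_\cJ\|\le2\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $P_R$ be the projection onto $\ell^2(R)$. In the decomposition $\ell^2(\cC\setminus R)\oplus\ell^2(R)$,
\[
M^{-1}M_1=\begin{pmatrix}I&B\\0&G\end{pmatrix},\qquad G=\bigl(\ang{y_{c'},b_c^*}\bigr)_{c,c'\in R},\qquad\|B\|\lesssim1 .
\]
Let $G_0$ be the block diagonal part of $G$, with one block for each site. Vectors attached to marks of different classes are orthogonal. So \eqref{total} gives, through the Hilbert--Schmidt norm,
\begin{equation}\label{HS}
\|G-G_0\|\lesssim\tau^2,\qquad\|P_RM^{-1}|_\cJ\|\lesssim\tau^2 .
\end{equation}

For $x\in\ell^2(R)$, write $\sum_{c\in R(p)}x_cb_c^*=(\varphi_p,\psi_p)$. Square \eqref{exch} and sum over the sites:
\[
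\tau^2\|x\|^2+\sum_p\|\psi_p\|^2\lesssim\rho^{2\kappa}\|G_0^*x\|^2 .
\]
The blocks are square matrices, so $G_0$ is invertible and $\|G_0^{-1}\|\lesssim\rho^\kappa/\tau$. By \eqref{total} we also have $\|\sum\psi_p\|^2\le\sum\|\psi_p\|^2+2\tau^2\|x\|^2$. Since $\sum\psi_p$ is the $\cK$-part of $(P_RM^{-1})^*x$, taking adjoints gives
\[
\|G_0^{-1}P_RM^{-1}|_\cK\|\lesssim\rho^\kappa.
\]
As $\|G_0^{-1}(G-G_0)\|\lesssim\rho^\kappa\tau$ is small, $G$ is invertible and both bounds hold with $G$ in place of $G_0$. Finally,
\[
M_1^{-1}=(I-P_R)M^{-1}+(I-B)G^{-1}P_RM^{-1}.
\]
This gives the first two estimates. On $\cJ$ the first term has norm at most $\varepsilon$, and the second has norm $\lesssim\rho^\kappa\tau$ by \eqref{HS}.
\end{proof}

\subsection{Passing to exponentials}

Define a bounded surjection $T:H\oplus\cK\to H$ by letting $T$ be the identity on $H$, and
\[
T\kk(\nu,\theta)=(1+2\pi i\,\eta\theta\,v\cdot x)\,e^1_{p_\nu}.
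\]
The right side is the first order Taylor approximation to the component $e^1_{p_\nu+\eta\theta v}$ associated with $\kk(\nu,\theta)$. Consider any family of the differences between the two, with bounded $\theta$, in which each node occurs boundedly often. Its synthesis operator has norm $\lesssim\eta^2$. This follows by expanding $e(\eta\theta v\cdot x)$ in a power series, since $(e^1_{p_\nu})$ is a Bessel family with a geometric bound.

We first make an invertible change of columns. Each wire has one port $\tau e^{j_i}_{\xi(t)}$ for each time $1<t<s$, where $t\in(i-1,i]$. If $t=i$, the exponential $e_{\xi(t)}$ has exactly one more component that is not loose. By \eqref{cancel}, it is
\begin{equation}\label{next}
e^{j_{i+1}}_{\xi(i)}=-\sum_{t'\in(i,i+1]}\frac{g(t')}{g(i)}\,e^{j_{i+1}}_{\xi(t')}+O(\delta).
\end{equation}
For $1<i<s-1$, the sum on the right, with its sign and multiplied by $\tau$, is a combination of the ports at the next joint. We add this combination to the port of time $i$. The result is an operator $M_1\Delta$, where $\Delta$ consists of triangular blocks of bounded size with ones on the diagonal. So $\|\Delta^{-1}\|\le C_1$ for a geometric constant $C_1$.

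Next we perturb the columns of $M_1\Delta$. By an \textit{error} we mean a vector in $H$ made of the Taylor differences above and of the terms $O(\delta)$.
\begin{enumerate}
\item[(i)] From the two ports of a node $\nu$, subtract $\tau\kk(\nu,0)$ and $(\tau/\eta)(\kk(\nu,1)-\kk(\nu,0))$, respectively. The closed span of the resulting columns is $\{Ty-y:y\in\cK\}=\ker T$.
\item[(ii)] To a column realized by Lemma \ref{single}, add loose components and an error, so that its image under $T$ is exactly $\omega e_\lambda$ or $\tau_1\omega e_\lambda$.
\item[(iii)] To a column realized by a wire from $e^j_\alpha$ to $e^1_\beta$, add loose components and an error, so that its image under $T$ is exactly $\sigma_jF$. This is possible by \eqref{F} and the choice of the signs of the networks.
\item[(iv)] To the column of time $t$ in a wire, add loose components and an error, so that its image under $T$ is exactly $\tau e_{\xi(t)}$. For $t=s-1$ we need one more summand. In that case the sum in \eqref{next} is a unimodular multiple of $e_\beta^1$. We add $\tau$ times the same multiple of the term $\kk(\nu,\theta)$ associated with $e_\beta^1$.
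\end{enumerate}

This accounts for all the columns. The new operator is $M_2=M_1\Delta+E_1+E_2+E_3$, with the following parts.
\begin{itemize}
\item $E_1$ consists of the loose components, and has range in $\cJ$. Each loose component occurs in at most two columns. The coefficients, and the number of loose components in a column, have geometric bounds. So $\|E_1\|\le C_2$ for a geometric constant $C_2$.
\item $E_2$ consists of the terms in $\cK$, and $\|E_2\|\lesssim\tau/\eta$.
\item $E_3$ consists of the errors, and $\|E_3\|\lesssim\eta^2$.
\end{itemize}
As $C_1$ and $C_2$ are geometric, we may take $\varepsilon=1/(4C_1C_2)$ before choosing the networks. Lemma \ref{inverse} then gives
\[
\|(M_1\Delta)^{-1}(E_1+E_2+E_3)\|\le\frac12+C\rho^\kappa\Bigl(\frac\tau\eta+\frac{\eta^2}\tau\Bigr)=\frac12+2C\rho^{-\kappa},
\]
with $C$ independent of $\rho$. Fix $\rho$ so large that this is less than one. Then the columns of $M_2$ form a Riesz basis for $H\oplus\cK$.

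The columns in (i) span $\ker T$. Therefore $T$ maps the remaining columns to a Riesz basis for $H$. Up to scalars that are bounded above and below, this basis consists of the exponentials in (ii) and, for each wire, of the function $F$ and the exponentials $e_{\xi(t)}$ with $1<t<s$. The only other frequency of a wire is $\xi(1)$. Its coefficient in $F$ has modulus one, and the other coefficients are bounded. So replacing $F$ by $e_{\xi(1)}$ in every wire is a bounded and boundedly invertible change of basis. We have obtained a Riesz basis of exponentials for $L^2(\mu)$, and Theorem \ref{th_main} is proved. \qed

\section{Proof of Theorem \ref{th_normals}}

In this section $\mu$ is any polyhedral measure. As in \cite{KNO,Wan}, we translate a function that is concentrated near the boundary. Only translations by $V_0$ are available, and we combine them with averaging and Hardy's inequality.

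Suppose that $E(\Lambda)$ is a Riesz basis and that the conclusion fails for an outer normal $n$ of $X_j$. Put $u=\pi_0n/|\pi_0n|$ and $V'=V_0\cap u^\perp$. Then $n\perp V'$ and $n\cdot u>0$. Fix a small closed cube in the boundary of $X_j$ (a point if $\dim V_j=1$), near which $X_j$ is a half-space with outer normal $n$. Let $B_\varepsilon$ be the box of height $\varepsilon$ over this cube, on the outer side, and let $f$ be its indicator, normalized in $L^2$.

By \eqref{count}, $E(\Lambda)$ is a Bessel family on bounded parts of all the planes. Since it is a Riesz basis for $H$, there is $g\in H$ such that $h=f+g$ is orthogonal to every $e_\lambda$, $\lambda\in\Lambda$, and $\|h\|\lesssim1$. Here the integrals are taken over the whole planes, and the constants do not depend on $\varepsilon$.

Let $K=2/(n\cdot u)$. For $\varepsilon\le s\le\sqrt\varepsilon$, let $h_s$ be the average of the translates of $h$ by $w-K\varepsilon u$, over $w\in V'$ with $|w|\le s$. Translations by $V_0$ preserve every plane, so $h_s$ is still orthogonal to $E(\Lambda)$. For small $\varepsilon$, all these translates of $f$ are supported in $X_j$, and the translates of $g$ vanish on $B_\varepsilon-K\varepsilon u$. So the part of $h_s$ that lies in $H$ has norm at least $\frac12$. Let $h_s^{\rm out}$ be the remaining part. The lower frame bound and the Bessel bound give
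\begin{equation}\label{out}
\|h_s^{\rm out}\|\gtrsim1 .
\end{equation}

Up to a null set, a point that leaves some $X_i$ under translation by $w-K\varepsilon u$ crosses a boundary hyperplane whose outer normal satisfies $n'\cdot(w-K\varepsilon u)>0$. If $n'\perp V'$, then $\pi_0n'$ is a negative multiple of $u$, which we have excluded. Hence $h_s^{\rm out}$ is supported within $O(s)$ of finitely many fixed hyperplanes, none of them parallel to $V'$.

For one such hyperplane, let $G(t)$ be the $L^2$ norm of $h$ on the parallel hyperplane at signed distance $t$. The distribution of $n'\cdot w$ has density $O(1/s)$. By Minkowski's inequality, the contribution of this hyperplane to $\|h_s^{\rm out}\|^2$ is
\[
\lesssim\frac1s\Bigl(\int_{|t|\le Cs}G(t)\,dt\Bigr)^2 .
\]
By Hardy's inequality, the integral of this quantity against $ds/s$ is $\lesssim\int G^2\lesssim1$. So \eqref{out} gives
\[
\log\frac1\varepsilon\lesssim\int_\varepsilon^{\sqrt\varepsilon}\|h_s^{\rm out}\|^2\,\frac{ds}s\lesssim1,
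\]
which is impossible for small $\varepsilon$. \qed

\section{Remarks and open questions}

The bases in Theorem \ref{th_main} come from infinitely many generic choices, and we have made no attempt to estimate their Riesz bounds. They cannot be taken orthogonal in general, since the boundary of a polygon is never spectral \cite{KL}.

When $V_0\ne\{0\}$ we have only a necessary condition. It is not sufficient for $m=1$, by \cite{CZ}.

{\bf Question 1:} Suppose that $m\ge2$ and that no direction space contains another. Is the condition of Theorem \ref{th_normals} sufficient for a Riesz basis?

A first case is that of two triangles in non-parallel planes of $\R^3$. Our proof does not apply there, because a wire cannot change the projection of a frequency onto $V_0$.

Step 3 of Section 3 uses the flatness of the boundary of each piece in an essential way. This suggests the following problem.

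{\bf Question 2:} Is the additive measure of a disk and a segment Riesz-spectral?

\end{document}
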